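\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathcal T}
\newcommand{\AAA}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ds}{\displaystyle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global controllability of KdV on star-shaped networks]{Global boundary controllability of the Korteweg-de Vries equation on every star-shaped network}
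\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Korteweg-de Vries equation on a finite star-shaped network, with a Neumann control at each external node and a flux control at the central node. We prove that any square integrable state can be steered exactly to any other, in a time which depends only on the lengths of the edges. No length is excluded and no smallness is assumed. Local exact controllability holds in every positive time, critical lengths included. Without the central control, arbitrarily small Neumann controls still bring every state arbitrarily close to rest, and exactly to rest outside a countable set of values of the central damping coefficient.

\medskip

\noindent{\bf R\'esum\'e.}
L'\'equation de Korteweg-de Vries non lin\'eaire sur un r\'eseau \'etoil\'e est globalement exactement contr\^olable par le bord, quelles que soient les longueurs des ar\^etes, en un temps ind\'ependant des donn\'ees. Sans contr\^ole au n{\oe}ud central, des contr\^oles de Neumann arbitrairement petits suffisent pour approcher le repos, et pour l'atteindre en dehors d'un ensemble d\'enombrable de valeurs du coefficient d'amortissement.
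\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secintro}

Evolution equations on networks describe structures made of several coupled components, see \cite{DZ}. Motivated by pressure waves in arteries, Ammari and Cr\'epeau \cite{AC} introduced a Korteweg-de Vries (KdV) model on a star with $N$ edges. Using $N+1$ boundary controls, they proved exact controllability between small states when at most one length belongs to Rosier's critical set \cite{Rosier},
$$
\mathcal N=\Big\{2\pi\sqrt{(k^2+kl+l^2)/3}\ :\ k,l\in\mathbb N^*\Big\}.
$$
To bring large states to rest, they added an internal damping on every edge. They left two questions open: the critical case, and the reduction of the number of controls.

Cerpa, Cr\'epeau and Moreno \cite{CCM} later removed the central control, for small states and short edges. Capistrano-Filho, Parada and da Silva \cite{CPS} found the critical lengths of the linear system with equal edges, for several types of controls. Global well-posedness and stabilization by saturated internal feedback are studied in \cite{PCP}. All these controllability results are linear or local.

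On a single interval with Dirichlet conditions and one Neumann control, the nonlinearity restores local controllability in large time at some critical lengths \cite{Cerpa,CerpaC}, but there are obstructions in small time \cite{CKN,NX}. Zhuo and Liu \cite{ZL} recently showed that the position of $1/4$ in the Dirichlet spectrum of $-\partial_x^2-u/6$ cannot be changed by the control. This rules out global controllability for every length. It also rules out local controllability at the lengths $2\pi n$, contrary to what was stated in \cite{CC}. Global results are known for KdV when a distributed control is available \cite{Chapouly,LRZ}. We show that on a star, the boundary controls of \cite{AC} are enough and none of these obstructions survives.

\medskip

Let us fix the notation. The network $\TT$ has $N\geq1$ edges $(0,\ell_j)$, joined at $x=0$. A function on $\TT$ is a family $u=(u_1,\dots,u_N)$, real valued unless otherwise stated, and $\int_\TT u=\sum_j\int_0^{\ell_j}u_j\,dx$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $\LL=\prod_jL^2(0,\ell_j)$. The controlled system is
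\begin{equation*}
\leqno(KdV)\qquad
\left\{
\begin{array}{ll}
\partial_tu_j+\partial_xu_j+u_j\partial_xu_j+\partial_x^3u_j=0,& x\in(0,\ell_j),\ j=1,\dots,N,\\[2pt]
u_j(t,0)=U(t),& j=1,\dots,N,\\[2pt]
\ds\sum_{j=1}^N\partial_x^2u_j(t,0)=-\alpha U(t)-\frac N3U(t)^2+g(t),&\\
u_j(t,\ell_j)=0,\quad \partial_xu_j(t,\ell_j)=h_j(t),& j=1,\dots,N.
\end{array}
\right.
\end{equation*}
Here $\alpha>N/2$, and $U$ is the unknown common value at the central node. The controls are $g$ and $h=(h_1,\dots,h_N)$. With $\gamma=\alpha-N/2$ and $p_j(t)=\partial_xu_j(t,0)$, the energy satisfies
\begin{equation}\label{energy}
\frac d{dt}\|u\|^2=-2\gamma U^2+2gU+|h|^2-|p|^2 .
\end{equation}

We prove the following results, for arbitrary lengths.
\begin{enumerate}
\item There is a time $T_*$, depending only on the lengths, in which any state of $\LL$ can be steered exactly to any other (Theorem \ref{thm-global}).
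\item The system is locally exactly controllable in every time $T>0$, with small controls (Theorem \ref{thm-local}).
\item If $g=0$, arbitrarily small controls $h$ bring any state arbitrarily close to $0$ (Theorem \ref{thm-stab}). They bring it exactly to $0$ unless $\alpha$ lies in a countable set, which is empty for almost all lengths when $N\geq2$ (Theorem \ref{thm-neumann}).
\item Local exact controllability is lost if any one of the $h_j$ is removed (Proposition \ref{prop-min}).
\end{enumerate}

The main difficulty is that the free flow can stop dissipating energy before it reaches $0$. For instance, for small $a>0$ the solutions of $y''+y+y^2/2=\pm a$ with $y(0)=y'(0)=0$ are periodic. If $\ell_1,\ell_2$ are their periods, they form a nonzero equilibrium of the network with two edges (see \cite{DN} for the interval). We do not know how to classify the solutions which dissipate no energy. Moreover, by \eqref{energy}, the controls do not change the energy of such a solution at first order.

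We therefore compute the second order effect of high-frequency waves, sent with amplitude $c_j$ along the $j$-th edge. If $\bar c$ is the mean of the $c_j$, the change of energy is proportional to
$$
\sum_j\partial_x^2u_j(t,0)\,(c_j-\bar c)^2-\sum_j\partial_x^2u_j(t,\ell_j)\,c_j^2 .
$$
Thanks to the coupling through $\bar c$, this form cannot keep a sign along a suitably chosen extremal solution, unless that solution is zero. So no classification is needed. The same computation recovers the directions which are lost at critical lengths.

Several ideas come from earlier works. Combining damping, time reversal and local controllability is classical, see \cite{LRZ,JL}. Coron, Krieger and Xiang \cite{CKX} lowered the energy of wave maps near their explicitly known equilibria by a second order expansion. Power series expansions were introduced for KdV in \cite{CC}. The high-frequency behaviour of their quadratic term on an interval was studied in \cite{CKN}. Quadratic terms are used to obtain small-time controllability of other equations in \cite{BM,Gherdaoui}. We also use the classical normal form of KdV (compare \cite{Nguyen,ZL}) and the regular zero argument of \cite[Chapter 20]{AS}.

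\medskip

Section \ref{sec-wp} contains the well-posedness theory, forward and backward in time. In Section \ref{sec-stab} we construct the high-frequency waves and prove the global stabilization result. Section \ref{sec-control} is devoted to exact controllability.

\section{Well-posedness and regularity results}\label{sec-wp}

We set $\HH^s=\prod_jH^s(0,\ell_j)$ and
$$
\HH^1_e=\{v\in\HH^1:\ v_j(\ell_j)=0,\ v_j(0)=v_k(0)\ \text{for all } j,k\}.
$$
For $v\in\HH^1_e$, the common value at the central node is denoted by $v(0)$. For a compact time interval $I$, let $\BB_I=C(I;\LL)\cap L^2(I;\HH^1_e)$.

In Sections \ref{sec-wp} and \ref{sec-stab} we allow any $\gamma=\alpha-N/2\neq0$, with the following conventions.
\begin{itemize}
\item If $\gamma>0$, the system is solved \emph{forward}. It starts at the left endpoint of $I$, its \emph{input} is $h$ and its \emph{output} is $p$.
\item If $\gamma<0$, the system is solved \emph{backward}. It starts at the right endpoint of $I$, its input is $p$ and its output is $h$.
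\end{itemize}
A solution is \emph{free} if $g$ and the input vanish. By \eqref{energy}, the norm of a free solution is nonincreasing in the direction of the evolution.

\subsection{Well-posedness of the $(LKdV)$ system}

We first consider
\begin{equation*}
\leqno(LKdV)\qquad
\left\{
\begin{array}{l}
v_t+v_x+v_{xxx}=f,\qquad v(t)\in\HH^1_e,\\[2pt]
\sum_j\partial_x^2v_j(t,0)=-\alpha v(t,0)+g(t),\\[2pt]
\partial_xv_j(t,\ell_j)=h_j(t),\qquad \partial_xv_j(t,0)=p_j(t),
\end{array}
\right.
\end{equation*}
with $f\in L^1(I;\LL)$ and $g,h_j,p_j\in L^2(I)$. A solution is a function $v\in\BB_I$ such that
\begin{multline}\label{weak}
\big[(v,\varphi)\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big\{(v,\varphi_t+\varphi_x+\varphi_{xxx})+(f,\varphi)+\big(g+(N-\alpha)v(t,0)\big)\varphi(t,0)\\
+\sum_j\big(v(t,0)\partial_x^2\varphi_j(t,0)-p_j\partial_x\varphi_j(t,0)+h_j\partial_x\varphi_j(t,\ell_j)\big)\Big\}dt
\end{multline}
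for all $t_1<t_2$ in $I$ and all $\varphi\in C^1(I;\LL)\cap C(I;\HH^1_e\cap\HH^3)$. This definition does not refer to a direction of time.

For $\alpha>N/2$, let $\AAA=-(\partial_x+\partial_x^3)$ with domain
$$
D(\AAA)=\Big\{v\in\HH^1_e\cap\HH^3:\ v_j'(\ell_j)=0,\ \sum_jv_j''(0)=-\alpha v(0)\Big\}.
$$
By \cite[Proposition 2.1 and its proof]{AC}, $\AAA$ generates a semigroup of contractions on $\LL$. Its adjoint is $\AAA^*=\partial_x+\partial_x^3$ with domain
$$
D(\AAA^*)=\Big\{\varphi\in\HH^1_e\cap\HH^3:\ \varphi_j'(0)=0,\ \sum_j\varphi_j''(0)=(\alpha-N)\varphi(0)\Big\}.
$$
Thus the backward problem with $\alpha<N/2$ is governed by the operator $\AAA^*$ associated with $N-\alpha$.

\begin{proposition}\label{prop-lin}
Let $\gamma\neq0$ and $|I|\leq T$. Given a starting state $v^0\in\LL$, the sources $f,g$ and the input, $(LKdV)$ has a unique solution and a unique output, and
$$
\|v\|_{\BB_I}+\|\mathrm{output}\|_{L^2}\leq C_T\big(\|v^0\|+\|f\|_{L^1(I;\LL)}+\|g\|_{L^2}+\|\mathrm{input}\|_{L^2}\big).
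$$
Moreover, on any subinterval of $I$,
\begin{align}
\big[\|v\|^2\big]&=\int\Big(-2\gamma v(t,0)^2+2g\,v(t,0)+|h|^2-|p|^2+2(f,v)\Big)dt,\label{id0}\\
\Big[\int_\TT xv^2\Big]+3\int\|v_x\|^2dt&=\int\Big(\|v\|^2+2(f,xv)+\sum_j\big(\ell_jh_j^2-2v(t,0)p_j\big)\Big)dt,\label{id1}
\end{align}
and, on each edge,
\begin{equation}\label{id3}
\Big[\int_0^{\ell_j}x^3v_j^2\Big]=\iint\big((3x^2+6)v_j^2-9x^2(\partial_xv_j)^2+2x^3f_jv_j\big)\,dx\,dt+\ell_j^3\int h_j^2\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $v^0$ is in the domain of the generator, that $f\in C^1(I;\LL)$, and that $g$ and the input are smooth and compactly supported in the interior of $I$. After lifting the boundary data, semigroup theory gives a solution in $C^1(I;\LL)\cap C(I;\HH^3)$. The three identities follow by multiplying the equation by $2v$, $2xv$ and $2x^3v_j$. In both directions of time, \eqref{id0} bounds $\sup\|v\|$, $v(\cdot,0)$ and the output. Then \eqref{id1} bounds $v_x$. General data are treated by density.

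For uniqueness, let the data vanish. In the forward case, take $\varphi=e^{(t_2-t)\AAA^*}\varphi^1$ in \eqref{weak}, with $\varphi^1\in D(\AAA^*)$. In the backward case, take $\varphi=e^{(t-t_1)\AAA}\varphi^1$, where $\AAA$ is associated with $N-\alpha$ and $\varphi^1\in D(\AAA)$. The right-hand side vanishes, so $v=0$. Then \eqref{weak} shows that the output is zero.
\end{proof}

\subsection{Well-posedness of $(KdV)$ and regularity results}

A solution of $(KdV)$ is a solution $u$ of $(LKdV)$ with $f=-uu_x$ and with $g$ replaced by $g-\frac N3U^2$. Let $\mathbb Y_I=L^2(I;\HH^1_e)\cap L^4(I;L^\infty(\TT))$. Since $\|w\|_\infty^2\leq2\|w\|\|w_x\|$ on $\HH^1_e$, we have $\BB_I\subset\mathbb Y_I$. Also,
\begin{equation}\label{bilinear}
\|(mw)_x\|_{L^1(I;\LL)}+\|m(\cdot,0)w(\cdot,0)\|_{L^2(I)}\leq C\|m\|_{\mathbb Y_I}\|w\|_{\mathbb Y_I}.
\end{equation}

Given $m\in\mathbb Y_I$, we can cut $I$ into pieces on which $m$ is small in $\mathbb Y$, and the number of pieces is controlled by $\|m\|_{\mathbb Y_I}$. Hence existence, uniqueness and the estimate of Proposition \ref{prop-lin} remain valid when $-(mv)_x$ is added to $f$ and $-\frac{2N}3m(\cdot,0)v(\cdot,0)$ is added to $g$. The constant then depends also on $\|m\|_{\mathbb Y_I}$. We call this problem the \emph{system linearized at $m$}.

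\begin{proposition}\label{prop-nl}
Let $\gamma\neq0$. For any starting state in $\LL$, and any $g$ and input in $L^2(I)$, $(KdV)$ has a unique solution $u\in\BB_I$. It satisfies \eqref{energy} in integrated form, and it is bounded in $\BB_I$ when the data are bounded. The solution and the output are $C^\infty$ functions of the data, and the derivative is given by the system linearized at $u$. Finally, the free flow $S$ over one unit of time maps bounded sets of $\LL$ to relatively compact sets.
\end{proposition}

\begin{proof}
On a short interval, the linear solution is small in $\mathbb Y$. By \eqref{bilinear}, a contraction in a small ball of $\mathbb Y$ gives a local solution. The difference of two solutions solves the system linearized at their mean, which gives uniqueness.

In \eqref{id0} the two cubic terms cancel, and we get \eqref{energy}. This bounds $\sup\|u\|$, $U$ and the output. In \eqref{id1} we have
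$$
|2(f,xu)|=\frac23\Big|\int_\TT u^3\Big|\leq \|u\|^{5/2}\|u_x\|^{1/2},
$$
so $u_x$ is bounded in $L^2$ as well. By \eqref{bilinear} and Proposition \ref{prop-lin}, $u$ extends continuously to the end of its interval of existence. It is therefore global. Smoothness follows from the implicit function theorem, since the linearized system is well-posed.

If $(u^n)$ is bounded in $\BB_I$, then $(u^n_t)$ is bounded in $L^2(I;\HH^{-2})$. By the Aubin-Lions lemma a subsequence converges in $L^2(I;\LL)$, and a further one converges in $\LL$ at some time. For free solutions, the continuity of the flow carries this convergence to the final time.
\end{proof}

The next lemma concerns the solutions which dissipate no energy. Difference quotients are used in a similar way in \cite{RZ}.

\begin{lemma}\label{lem-reg}
Let $u\in\BB_I$ solve $(KdV)$ with $U=g=0$ and $h=p=0$. Then each $u_j$ is $C^\infty$ on $\operatorname{int}I\times[0,\ell_j]$, $u_j=\partial_xu_j=0$ at both ends of each edge, and $\sum_j\partial_x^2u_j(t,0)=0$. If in addition $\partial_x^2u_j(\cdot,\ell_j)=0$ for all $j$, then $u=0$.
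\end{lemma}

\begin{proof}
Let $Du=(u(\cdot+\delta)-u)/\delta$. We show by induction on $k$ that $w=D^ku$ is bounded in $\BB_J$ as $\delta\to0$, for every compact $J\subset\operatorname{int}I$. The case $k=0$ is clear.

By the discrete Leibniz rule, $w$ solves $(LKdV)$ with zero boundary data and $f=-(mw)_x+r$. Here $m=\frac12(u+u(\cdot+k\delta))$, and $r$ is a sum of $x$-derivatives of products of lower difference quotients. By \eqref{bilinear}, $r$ is bounded in $L^1(J;\LL)$. Since $w(\cdot,0)=0$, the value of $\alpha$ plays no role, and $w$ solves both a forward and a backward problem. Thus $\|w\|_{\BB_J}\leq C(\|w(t)\|+1)$ for every $t\in J$. Hence, for any $\eta>0$,
$$
\|w\|_{\BB_J}\leq C\big(\|w\|_{L^2(J;\LL)}+1\big)\leq\eta\|w\|_{\BB_J}+C_\eta\big(\|w\|_{L^2(J;\HH^{-2})}+1\big).
$$
The last norm is bounded, because the equation for $D^{k-1}u$ bounds $\partial_tD^{k-1}u$ in $L^2_{loc}(\operatorname{int}I;\HH^{-2})$. Taking $\eta=1/2$ completes the induction.

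It follows that $u\in C^\infty(\operatorname{int}I;\HH^1)$, and the equation gives smoothness in $x$. The boundary conditions then hold classically, by \eqref{weak}.

For the last assertion we use \cite[Theorem 4.2]{SS}: a solution $y\in L^2(t_1,t_2;H^3(0,L))$ of $y_t+y_x+yy_x+y_{xxx}=0$ which vanishes on $(t_1,t_2)\times\mathcal O$, with $\mathcal O$ open and nonempty, vanishes identically. It applies to the extension of $u_j$ by zero to $(0,\ell_j+1)$.
\end{proof}

\section{Global stabilization without internal damping}\label{sec-stab}

\subsection{High-frequency waves for the linearized system}

For a smooth function $\varphi$ on $I\times\TT$, and for $c\in\R^N$ and $z\in\R$, we define
\begin{equation}\label{defF}
F_\varphi(t;c,z)=\sum_j\partial_x^2\varphi_j(t,0)\,(c_j-z)^2-\sum_j\partial_x^2\varphi_j(t,\ell_j)\,c_j^2 .
\end{equation}
We write $\bar c=\frac1N\sum_jc_j$ and $\one=(1,\dots,1)$.

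\begin{lemma}\label{lem-wave}
Let $u$ be smooth on each $I\times[0,\ell_j]$, and set $P=\partial_t+(1+u)\partial_x+\partial_x^3$. Let $\theta\in C_c^\infty(\operatorname{int}I)$, $c\in\R^N$ and $z\in\R$. There are smooth functions $v=v^\xi$, $\xi\geq1$, with $v(t)\in\HH^1_e$ and $v(t)=0$ for $t\notin\supp\theta$, which have the following properties as $\xi\to\infty$.
\begin{enumerate}
\item Uniformly, $v=O(\xi)$, $v_x=O(\xi^2)$ and $v_t+v_x+(uv)_x+v_{xxx}=O(\xi^{-10})$.
\item If $z=\bar c$, then $\sum_j\partial_x^2v_j(t,0)+\alpha v(t,0)=O(\xi^{-10})$.
\item Let $\varphi$ be smooth, with $P\varphi=0$ and $\varphi_j=\partial_x\varphi_j=0$ at both ends of each edge. If $u=0$ or $\varphi=u$, then
\begin{equation}\label{limit}
\int_I\int_\TT\varphi_x\,v^2\,dt\longrightarrow\frac12\int_I\theta(t)^2F_\varphi(t;c,z)\,dt .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We look for $v=W_x$, so that $v_t+v_x+(uv)_x+v_{xxx}=\partial_x(PW)$.

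\emph{Step 1: the equation.} Let $\omega=e^{2i\pi/3}$ and $\rho\in\{i\xi,i\xi\omega,i\xi\omega^2\}$. Since $\rho^3=-i\xi^3$,
$$
P\big(e^{i\xi^3t+\rho x}A\big)=e^{i\xi^3t+\rho x}\Big(3\rho^2A_x+\rho\big(3A_{xx}+(1+u)A\big)+PA\Big).
$$
Take $K=13$ and $A=\sum_{k=0}^K\rho^{-k}A_k$, where $A_{-1}=A_{-2}=0$ and
\begin{equation}\label{transport}
3\partial_xA_k=-(3\partial_x^2+1+u)A_{k-1}-PA_{k-2}.
\end{equation}
Then the large parenthesis is $O(\xi^{1-K})$, together with its derivatives. The coefficients $A_k$ do not depend on $\xi$, and each may be prescribed at one end of the edge. The first one, $A_0$, does not depend on $x$. We set
$$
W_j=\re\Big[e^{i\xi^3t}\Big(e^{i\xi x}A_j+e^{i\xi\omega x}B_j+e^{i\xi\ell_j}e^{i\xi\omega^2(x-\ell_j)}C_j\Big)\Big],
$$
where $A_j,B_j,C_j$ are such sums, for $\rho=i\xi$, $i\xi\omega$, $i\xi\omega^2$ respectively. The second term decays exponentially away from $x=0$, and the third one away from $x=\ell_j$. We ignore their exponentially small values at the opposite ends.

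\emph{Step 2: the boundary conditions.} We prescribe $A_{j,0}=c_j\theta$, and $A_{j,k}(t,0)=0$ for $k\geq1$. The remaining end values are chosen by induction on $k$. Below, dots stand for terms which involve only coefficients of index less than $k$.

At $x=\ell_j$, the coefficient of $(i\xi)^{1-k}$ in the complex amplitude of $\partial_xW_j$ is
$$
e^{i\xi\ell_j}\big(A_{j,k}+\omega^{2-2k}C_{j,k}+\cdots\big).
$$
We choose $C_{j,k}(t,\ell_j)$ to make it vanish. In particular $C_{j,0}=-\omega c_j\theta$.

At $x=0$, the corresponding coefficient is $A_{j,k}+\omega^{1-k}B_{j,k}+\cdots$. We choose $B_{j,k}(t,0)$ to make it equal to a function $Y_k(t)$ which does not depend on $j$. With $Y_0=(1-\omega)z\theta$, this gives
\begin{equation}\label{vertexamp}
A_{j,0}+B_{j,0}=(1-\omega^2)(c_j-z)\theta .
\end{equation}
The coefficient of $(i\xi)^{3-k}$ in the amplitude of $\sum_j\partial_x^3W_j(t,0)+\alpha\partial_xW_1(t,0)$ is
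$$
\sum_j\big(A_{j,k}+\omega^{-k}B_{j,k}\big)+\cdots .
$$
For $k=0$ it vanishes when $z=\bar c$, by \eqref{vertexamp}. For $k\geq1$ it equals $N\omega^2Y_k+\cdots$, and we choose $Y_k$ to make it vanish.

The conditions $v(t)\in\HH^1_e$ now hold up to errors $O(\xi^{-K})$, whose time derivatives are $O(\xi^{3-K})$. We remove these errors by adding to each $W_j$ a polynomial of degree two in $x$, with coefficients of the same size. All the functions constructed vanish for $t\notin\supp\theta$. We obtain (1) and (2), and also $W=O(1)$ and $PW=O(\xi^{-10})$.

\emph{Step 3: the limit.} We have
$$
P(W^2)=6vv_x+2W\,PW .
$$
Multiply this identity by $\varphi$ and integrate by parts. Using $P\varphi=0$ and the boundary values of $\varphi$, we get
\begin{multline}\label{normalform}
3\int_I\int_\TT\varphi_xv^2\,dt=\sum_j\int_I\Big((\partial_x^2\varphi_j\,W_j^2)(t,0)-(\partial_x^2\varphi_j\,W_j^2)(t,\ell_j)\Big)dt\\
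+\int_I\int_\TT u_x\varphi W^2\,dt+O(\xi^{-10}).
\end{multline}
By construction,
\begin{align*}
W_j(t,0)&=(c_j-z)\,\theta(t)\re\big[(1-\omega^2)e^{i\xi^3t}\big]+O(\xi^{-1}),\\
W_j(t,\ell_j)&=c_j\,\theta(t)\re\big[(1-\omega)e^{i\xi^3t+i\xi\ell_j}\big]+O(\xi^{-1}),\\
W_j(t,x)&=c_j\,\theta(t)\cos(\xi^3t+\xi x)+o(1)\qquad\text{for }0<x<\ell_j .
\end{align*}
We use the Riemann-Lebesgue lemma and $|1-\omega|^2=|1-\omega^2|^2=3$. The boundary sum in \eqref{normalform} tends to $\frac32\int\theta^2F_\varphi\,dt$. The interior term tends to
$$
\frac12\sum_jc_j^2\int_I\theta^2\int_0^{\ell_j}\varphi_j\,\partial_xu_j\,dx\,dt,
$$
which is zero if $u=0$ or $\varphi=u$. This proves \eqref{limit}.
\end{proof}

\subsection{Stabilization of the $(KdV)$ system for arbitrary lengths}

\subsubsection{Decay of large solutions}

A balance of weighted mass shows that large states lose energy quickly.

\begin{lemma}\label{lem-large}
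Consider a free solution, forward or backward, on an interval of length $\delta$. Let $n$ and $n'$ be its starting and final norms, and let $\beta=|\gamma|$.
\begin{enumerate}
\item For each $\beta>0$ there are $\delta>0$ and $R_1>0$ such that $n\geq R_1$ implies $n'\leq n/2$.
\item There is $R_0\geq1$, depending only on the lengths, such that $n'\leq n/2$ whenever $n\geq R_0$, $\beta=n^{2/3}$ and $\delta=n^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\chi_j=1-x/\ell_j$ as a test function in \eqref{weak}. This gives
\begin{multline*}
\sum_j\frac1{2\ell_j}\iint u_j^2\,dx\,dt=-\big[(u,\chi)\big]-\sum_j\frac1{\ell_j}\iint u_j\,dx\,dt\\
+\int\Big(\Big(\frac N2-\gamma\Big)U+\frac N6U^2+\sum_j\frac{p_j-h_j}{\ell_j}\Big)dt .
\end{multline*}
By \eqref{energy}, $n'\leq\|u(t)\|\leq n$ and $\int(2\beta U^2+|p|^2+|h|^2)\,dt\leq n^2$. Therefore
$$
\delta\,n'^2\leq C_0\Big(\big(1+\delta+\sqrt\delta+(1+\beta)\sqrt{\delta/\beta}\,\big)\,n+\frac{n^2}\beta\Big),
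$$
where $C_0$ depends only on the lengths. For (1), take $\delta=8C_0/\beta$, which gives $n'^2\leq n^2/8+C_\beta n$. For (2), we have $\delta\leq1\leq\beta$, and the inequality gives $n'^2\leq6C_0n^{5/3}$.
\end{proof}

\subsubsection{Global result}

\begin{theorem}\label{thm-stab}
Let the lengths be arbitrary, let $\gamma\neq0$ and $g=0$. For all $\varepsilon,\eta>0$ there is $C>0$ with the following property. For any $u^0\in\LL$ and any
$$
T\geq C\big(1+\log(1+\|u^0\|)\big),
$$
some smooth input, bounded by $\varepsilon$, steers $u^0$ in time $T$ to a state of norm less than $\eta$. The evolution is forward if $\gamma>0$ and backward if $\gamma<0$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the sign of $\gamma$. Call an input \emph{admissible} if it is smooth, bounded by $\varepsilon$, and compactly supported in the interior of its time interval. Fix $u^0$, and let $\KK$ be the closure of the set of states reachable from $u^0$ with admissible inputs, in any time. By concatenation and continuity, $\KK$ is invariant under admissible inputs. We first prove that $e=\inf_{w\in\KK}\|w\|$ is zero.

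\emph{Step 1: an extremal solution.} Let $(w^n)$ be a minimizing sequence. By Proposition \ref{prop-nl}, a subsequence of $(Sw^n)$ converges, and its limit belongs to
$$
\KK_0=\{w\in\KK:\|w\|=e\}.
$$
The set $\KK_0$ is closed, bounded and invariant under the free flow. Hence $\KK_1=\overline{S\KK_0}$ is a nonempty compact invariant subset of $\KK_0$.

Choose $w\in\KK_1$ which maximizes the mass $\int_\TT w$. Let $u$ be the free solution starting from $w$, on an interval $I$ of length one. Its norm is constant, so $U$ and the output vanish by \eqref{energy}. Thus Lemma \ref{lem-reg} applies to $u$.

\emph{Step 2: second variation of the energy.} Let $\theta\in C_c^\infty(\operatorname{int}I)$ and $c\in\R^N$. Let $v$ be the wave given by Lemma \ref{lem-wave} with $z=\bar c$, on a compact subinterval of $\operatorname{int}I$, extended by zero. For a function $y$ with Neumann traces $h^y$ at the external nodes and $p^y$ at the central node, we set
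$$
J(y)=\int_I\big(|h^y|^2-|p^y|^2-2\gamma\,y(t,0)^2\big)dt .
$$
Let $\kappa=h^v$ if $\sigma=1$, and $\kappa=p^v$ if $\sigma=-1$.

For fixed $\xi$ and small $s$, the input $s\kappa$ is admissible. The corresponding solution $u^s$ starting from $w$ ends in $\KK$, so its final norm is at least $\|w\|$. By \eqref{energy}, this means that $\sigma J(u^s)\geq0$. The three traces in $J$ vanish at $s=0$, and they are differentiable in $s$ with values in $L^2(I)$. Dividing by $s^2$ and letting $s\to0$, we obtain
$$
\sigma J(\tilde v)\geq0,
$$
where $\tilde v$ solves the system linearized at $u$, with input $\kappa$ and all other data equal to zero.

Since $U=0$, parts (1) and (2) of Lemma \ref{lem-wave} show that $\tilde v-v$ solves the linearized system with sources $O(\xi^{-10})$. Hence $J(\tilde v)=J(v)+O(\xi^{-8})$. Now apply \eqref{id0} to $v$, which vanishes at both ends of $I$. Since $2((uv)_x,v)=\int_\TT u_xv^2$, we find
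$$
J(v)=\int_I\int_\TT u_xv^2\,dt+O(\xi^{-9}).
$$
We let $\xi\to\infty$ and use \eqref{limit} with $\varphi=u$. As $\theta$ is arbitrary,
\begin{equation}\label{sign}
\sigma F_u(t;c,\bar c)\geq0\qquad\text{for all }t\in\operatorname{int}I\text{ and }c\in\R^N .
\end{equation}

\emph{Step 3: the extremal solution is zero.} Let $b_j(t)=\partial_x^2u_j(t,\ell_j)$. Integrating the equation and using $\sum_j\partial_x^2u_j(t,0)=0$, we get
\begin{equation}\label{mass}
\frac d{dt}\int_\TT u=-\sum_jb_j(t)=F_u(t;\one,1).
\end{equation}
By \eqref{sign}, the mass is nondecreasing in the direction of the evolution. But $u$ stays in $\KK_1$ and starts at the maximum of the mass. So the mass is constant, and $F_u(t;\one,1)=0$.

By \eqref{sign} again, the function $c\mapsto\sigma F_u(t;c,\bar c)$ has a minimum at $c=\one$. The first sum in \eqref{defF} vanishes to second order at this point, so the gradient there is $-2\sigma(b_1,\dots,b_N)$. Hence all the $b_j$ vanish. Lemma \ref{lem-reg} gives $u=0$, that is, $e=0$.

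\emph{Step 4: the control time.} We have shown that each state is steered into the open ball of radius $\eta$ by an admissible input. By continuity, the same input works on a neighbourhood of that state. The free flow then keeps the solution in this ball.

By Lemma \ref{lem-large}(1), the free flow brings $u^0$ into the ball of radius $R_1$ in a time $O(1+\log(1+\|u^0\|))$. One unit of time later, the state lies in a fixed compact set. This set is covered by finitely many of the above neighbourhoods, which concludes the proof.
\end{proof}

\section{Controllability results}\label{sec-control}

From now on $\alpha>N/2$. We consider two spaces $\UU$ of controls $(g,h)$:
$$
\text{(A)}\quad\UU=L^2(0,T)\times L^2(0,T)^N,\qquad\qquad\text{(B)}\quad\UU=\{0\}\times L^2(0,T)^N .
$$

In case (B) we must exclude some values of $\alpha$. Let $\EE$ be the set of $\alpha>N/2$ for which there are $\lambda\in\mathbb C$ and a complex valued $\psi\in\HH^3$ such that, for all $j$,
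\begin{equation}\label{exceptional}
\psi_j'''+\psi_j'=\lambda\psi_j,\quad\psi_j(\ell_j)=\psi_j'(\ell_j)=\psi_j'(0)=0,\quad\psi_j(0)=1,\quad\sum_k\psi_k''(0)=\alpha-N .
\end{equation}

\begin{lemma}\label{lem-exc}
The set $\EE$ is at most countable. If $N\geq2$, it is empty unless $\ell_2$ belongs to a countable set depending on $\ell_1$.
\end{lemma}

\begin{proof}
Let $y_\lambda$ solve $y'''+y'=\lambda y$ on $\R$, with $y(0)=y'(0)=0$ and $y''(0)=1$. In \eqref{exceptional}, $\psi_j$ is a nonzero multiple of $y_\lambda(x-\ell_j)$. So $y_\lambda'(-\ell_j)=0$ for all $j$, and $\lambda$ determines $\psi$ and $\alpha$.

For large $|\lambda|$ we have $y_\lambda(x)=\sum e^{\rho x}/(3\rho^2+1)$, where the sum is over the roots of $\rho^3+\rho=\lambda$. At $x=-\ell_1$, the real root dominates as $\lambda\to-\infty$. Hence the entire function $\lambda\mapsto y'_\lambda(-\ell_1)$ is not identically zero, and it has countably many zeros. For each of them, the analytic function $y_\lambda'$ has countably many zeros, and $-\ell_2$ must be one of these.
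\end{proof}

\subsection{The linear system}

Let $\Lambda:\UU\to\LL$ map $(g,h)$ to $v(T)$, where $v$ solves $(LKdV)$ with $f=0$ and zero initial state. Let $\ZZ$ be the space of real valued finite sums of functions $e^{-i\mu t}\psi(x)$, where $\mu\in\R$ and
\begin{equation}\label{modes}
\psi_j'''+\psi_j'=i\mu\psi_j,\qquad\psi_j=\psi_j'=0\ \text{ at }0\text{ and }\ell_j,\qquad\sum_k\psi_k''(0)=0 .
\end{equation}
The elements of $\ZZ$ solve $\varphi_t+\varphi_x+\varphi_{xxx}=0$, and their norm is constant in time.

\begin{proposition}\label{prop-range}
Let $T>0$. In case (A), and in case (B) if $\alpha\notin\EE$, the range of $\Lambda$ is closed, $\ZZ$ is finite dimensional, and $(\Ran\Lambda)^\perp=\{\varphi(T):\varphi\in\ZZ\}$.
\end{proposition}

\begin{proof}
We follow the compactness-uniqueness method, as in \cite{Rosier}. For $\varphi^T\in\LL$, let $\varphi(t)=e^{(T-t)\AAA^*}\varphi^T$. By \eqref{weak} and density,
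$$
\big(\Lambda(g,h),\varphi^T\big)=\int_0^T\Big(g\,\varphi(t,0)+\sum_jh_j\,\partial_x\varphi_j(t,\ell_j)\Big)dt .
$$
Apply \eqref{id0} to $\varphi$ on $(t,T)$ and average in $t$. We get
$$
\|\varphi^T\|^2\leq\frac1T\int_0^T\|\varphi\|^2dt+2\gamma\int_0^T\varphi(t,0)^2dt+\|\Lambda^*\varphi^T\|_\UU^2 .
$$
The map $\varphi^T\mapsto\varphi\in L^2(0,T;\LL)$ is compact, by the Aubin-Lions lemma. So is the map $\varphi^T\mapsto\varphi(\cdot,0)\in L^2(0,T)$, since $\varphi(t,0)^2\leq2\|\varphi\|\|\varphi_x\|$. Hence $\MM_T=\ker\Lambda^*$ is finite dimensional, and $\Lambda^*$ and $\Lambda$ have closed range. Clearly $\varphi(T)\in\MM_T$ for $\varphi\in\ZZ$, so $\ZZ$ is finite dimensional.

Conversely, let $\varphi^T\in\MM_T$ and $T'<T$. For small $\delta>0$, the quotient $(e^{\delta\AAA^*}\varphi^T-\varphi^T)/\delta$ lies in $\MM_{T'}$. It converges as $\delta\to0$ for the norm $\|(1-\AAA^*)^{-1}\cdot\|$. As $\MM_{T'}$ is finite dimensional, it converges in $\LL$. Therefore $\varphi^T\in D(\AAA^*)$, and $\AAA^*\varphi^T\in\bigcap_{T'<T}\MM_{T'}=\MM_T$.

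Thus $\AAA^*$ acts on the complexification of $\MM_T$. Any eigenvector $\psi$ of this restriction satisfies $\psi_j'(\ell_j)=0$ for all $j$. It also satisfies $\psi(0)=0$: in case (A) this is part of the condition $\Lambda^*\psi=0$, and in case (B) it follows from $\alpha\notin\EE$. Then $\re(\AAA^*\psi,\psi)=0$, so the eigenvalue is imaginary and $\psi$ satisfies \eqref{modes}. The semigroup is bounded, so there is no nontrivial Jordan block. Hence these eigenvectors span the complexification of $\MM_T$.
\end{proof}

The next lemma shows that the waves act on all the missing directions.

\begin{lemma}\label{lem-indef}
Let $T>0$ be arbitrary in case (A), and let $T\geq T_1$ in case (B), where $T_1$ depends only on the lengths. For every nonzero $\varphi\in\ZZ$ there are $t\in(0,T)$, $c\in\R^N$ and $z\in\R$ such that $F_\varphi(t;c,z)<0$, with $z=\bar c$ in case (B).
\end{lemma}

\begin{proof}
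Let $a_j=\partial_x^2\varphi_j(\cdot,0)$ and $b_j=\partial_x^2\varphi_j(\cdot,\ell_j)$. These are trigonometric polynomials, and $\sum_ja_j=0$. In \eqref{modes}, a nonzero component $\psi_j$ has a nonzero second derivative at both ends, by uniqueness for the differential equation. So there is $j$ such that neither $a_j$ nor $b_j$ vanishes on an interval.

In case (A), we write
$$
F_\varphi=\sum_k(a_k-b_k)c_k^2-2z\sum_ka_kc_k .
$$
Choose $t$ with $a_j(t)\neq0$, let $c$ be the $j$-th basis vector, and take $z$ large with the sign of $a_j(t)$.

In case (B), suppose that no $T_1$ works. By compactness of the unit sphere of $\ZZ$, there is a nonzero $\varphi\in\ZZ$ with $F_\varphi(t;c,\bar c)\geq0$ for all $t>0$ and all $c$. Identity \eqref{mass} holds for $\varphi$. The trigonometric polynomial $\int_\TT\varphi$ is therefore nondecreasing, hence constant. So $c\mapsto F_\varphi(t;c,\bar c)$ has a minimum at $c=\one$. As in Step 3 of Theorem \ref{thm-stab}, all the $b_j$ vanish, which is a contradiction.
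\end{proof}

\subsection{Local controllability in the critical and non critical cases}

\begin{theorem}\label{thm-local}
Let the lengths be arbitrary. Assume either case (A) with any $T>0$, or case (B) with $\alpha\notin\EE$ and $T\geq T_1$. For every $\varepsilon>0$ there is $r>0$ with the following property. If $\|u^0\|<r$ and $\|u^T\|<r$, there is a control in $\UU$, of norm less than $\varepsilon$, for which the solution of $(KdV)$ starting from $u^0$ satisfies $u(T)=u^T$.
\end{theorem}

\begin{proof}
Let $\Psi(u^0,k)=u(T)$ for $k\in\UU$. This map is smooth by Proposition \ref{prop-nl}. It is enough to find an arbitrarily small $\bar k\in\UU$ such that
\begin{equation}\label{loop}
\Psi(0,\bar k)=0\quad\text{and}\quad D_k\Psi(0,\bar k)\ \text{is onto}.
\end{equation}
The result then follows from the implicit function theorem. If $\ZZ=\{0\}$, we take $\bar k=0$. We now assume that $\ZZ\neq\{0\}$.

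Write $\Psi(0,k)=\Lambda k+Q(k,k)+O(\|k\|^3)$, with $Q$ bilinear and symmetric. Let $v^k$ be the linear solution with control $k$ and zero initial state. Then $Q(k,k)$ is the final state of $(LKdV)$ with zero initial state and
$$
f=-v^kv^k_x,\qquad g=-\frac N3v^k(\cdot,0)^2,\qquad h=0 .
$$
Define $q(k,k')\in\ZZ^*$ by $q(k,k')(\varphi)=(Q(k,k'),\varphi(T))$. Testing with $\varphi\in\ZZ$ in \eqref{weak}, we obtain
\begin{equation}\label{hessian}
q(k,k')(\varphi)=\frac12\int_0^T\int_\TT\varphi_x\,v^kv^{k'}\,dt .
\end{equation}

\emph{Step 1: a positively spanning family.} By Lemma \ref{lem-indef} and compactness, there are finitely many triples $(t_i,c^i,z_i)$, $1\leq i\leq d$, such that $\min_iF_\varphi(t_i;c^i,z_i)<0$ on the unit sphere of $\ZZ$. This property is stable under small perturbations. So we may take the $t_i$ distinct, and then choose functions $\theta_i\in C_c^\infty(0,T)$ with disjoint supports, concentrated near the $t_i$, such that the linear forms
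$$
w_i(\varphi)=\frac14\int_0^T\theta_i^2\,F_\varphi(t;c^i,z_i)\,dt
$$
satisfy $\min_iw_i(\varphi)<0$ for every $\varphi\neq0$. By separation, the convex cone generated by the $w_i$ is all of $\ZZ^*$. In particular, the $w_i$ span $\ZZ^*$, and $\sum_i\mu_iw_i=0$ for some $\mu_i>0$.

\emph{Step 2: a regular zero of $q$ on $\ker\Lambda$.} Let $v^{i,\xi}$ be the wave of Lemma \ref{lem-wave}, for $u=0$ and $(\theta_i,c^i,z_i)$. Its boundary values define a control $(g,h)$. In case (B), $g=O(\xi^{-10})$, and we replace it by $0$. The linear solution with this control differs from $v^{i,\xi}$ by $O(\xi^{-10})$ in $\BB_{[0,T]}$. So its final state is $O(\xi^{-10})$.

Since $\Lambda$ has closed range, a correction of size $O(\xi^{-10})$ gives a control $k_i^\xi\in\ker\Lambda$ whose solution is $v^{i,\xi}+O(\xi^{-10})$. The waves are $O(\xi)$ and have disjoint supports in time. By \eqref{hessian} and \eqref{limit}, as $\xi\to\infty$,
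$$
q(k_i^\xi,k_i^\xi)\to w_i,\qquad q(k_i^\xi,k_l^\xi)\to0\quad(i\neq l).
$$
Hence the quadratic map
$$
s\in\R^d\longmapsto q\Big(\sum_is_ik_i^\xi,\sum_is_ik_i^\xi\Big)
$$
converges coefficientwise to $s\mapsto\sum_is_i^2w_i$. The limit vanishes at $s_i=\sqrt{\mu_i}$, and its derivative there is onto. Such a zero persists for large $\xi$. We thus obtain $k_*\in\ker\Lambda$ such that $q(k_*,k_*)=0$ and $q(k_*,\cdot):\ker\Lambda\to\ZZ^*$ is onto.

\emph{Step 3: a small loop.} For $k\in\ker\Lambda$ and $k'\in\UU$, set
$$
G(\tau,k,k')=\tau^{-2}\Psi(0,\tau k+\tau^2k').
$$
By Taylor's formula, $G$ extends smoothly to $\tau=0$, with $G(0,k,k')=\Lambda k'+Q(k,k)$. By Proposition \ref{prop-range} and Step 2, $Q(k_*,k_*)\in\Ran\Lambda$. So $G(0,k_*,k_*')=0$ for some $k_*'$. The derivative in $(k,k')$ at this point is
$$
(k,k')\longmapsto2Q(k_*,k)+\Lambda k',
$$
which is onto for the same reasons. By the implicit function theorem, for small $\tau\neq0$ the map $G(\tau,\cdot,\cdot)$ has a zero $(k,k')$ near $(k_*,k_*')$ at which its derivative is onto. The control $\bar k=\tau k+\tau^2k'$ satisfies \eqref{loop}, and it tends to $0$ with $\tau$.
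\end{proof}

\subsection{Global controllability}

We can now prove the main result.

\begin{theorem}\label{thm-global}
Let $N\geq1$ and $(\ell_1,\dots,\ell_N)\in(0,+\infty)^N$. There is $T_*>0$, depending only on the lengths, with the following property. For every $\alpha>N/2$, every $T\geq T_*$ and all $u^0,u^T\in\LL$, there are $g\in L^2(0,T)$ and $h\in L^2(0,T)^N$ such that the solution $u\in\BB_{[0,T]}$ of $(KdV)$ with $u(0)=u^0$ satisfies $u(T)=u^T$.
\end{theorem}

\begin{proof}
A solution for a parameter $\alpha'\in\R$ with central control $g'$ is also a solution for $\alpha$, with $g=g'+(\alpha-\alpha')U\in L^2$. We may therefore change $\gamma$ finitely many times and join the pieces, whether they are constructed forward or backward. By uniqueness, the result is the forward solution of $(KdV)$ for the controls $g,h$ so obtained.

Let $r$ be given by Theorem \ref{thm-local} in case (A), with $\gamma=T=\varepsilon=1$.

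Start from $u^0$. As long as the current norm $n$ is at least $R_0$, apply the free flow with $\gamma=n^{2/3}$ during the time $n^{-1/3}$. By Lemma \ref{lem-large}(2), each step divides the norm by at least two. So the state enters the ball of radius $R_0$ after finitely many steps. Since $R_0\geq1$, their total duration is at most
$$
\sum_{k\geq0}2^{-k/3}<5 .
$$
Next apply Theorem \ref{thm-stab} with $\gamma=\varepsilon=1$ and $\eta=r$. We obtain a time $T_0$, depending only on the lengths, such that $u^0$ can be steered to a state of norm less than $r$ in any time larger than or equal to $T_0$.

The same construction with $\gamma=-n^{2/3}$ and then $\gamma=-1$ runs backward from $u^T$. After increasing $T_0$ if necessary, it gives a solution on $[T-T_0,T]$ which starts at a state of norm less than $r$ and ends exactly at $u^T$. The trace $h$ of this solution is its output, so it belongs to $L^2$.

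Let $T\geq T_*=2T_0+1$. We use the forward construction on $[0,T-T_0-1]$ and the backward one on $[T-T_0,T]$. Theorem \ref{thm-local} joins the two small states on the remaining interval of length one.
\end{proof}

The central control is not needed to reach the rest state.

\begin{theorem}\label{thm-neumann}
Let the lengths be arbitrary, let $\alpha\notin\EE$ and $g=0$. For every $\varepsilon>0$ there are $r,C>0$ with the following property. Let $u^0\in\LL$ be arbitrary, let $\|u^T\|<r$, and let $T\geq C(1+\log(1+\|u^0\|))$. Then $u^0$ can be steered exactly to $u^T$ in time $T$, by a control $h$ whose $L^2$ norm on every time interval of length one is at most $\varepsilon$. In particular, $(KdV)$ is globally null controllable with $N$ Neumann controls.
\end{theorem}

\begin{proof}
Let $r$ be given by Theorem \ref{thm-local} in case (B), for the time $T_1$ and the bound $\varepsilon/2$. Apply Theorem \ref{thm-stab} on $[0,T-T_1]$, with the bound $\varepsilon/2$ and $\eta=r$. Then apply Theorem \ref{thm-local} on $[T-T_1,T]$.
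\end{proof}

Finally, none of the Neumann controls can be removed in Theorems \ref{thm-local}, \ref{thm-global} and \ref{thm-neumann} as stated.

\begin{proposition}\label{prop-min}
Fix $j$ and impose $h_j=0$. The set of states reachable from $0$, in any time and with the $N$ other controls, is meagre in $\LL$.
\end{proposition}

\begin{proof}
The solution can stay at $0$ before the controls act. So it suffices to show that, for each integer $T$, the states reached at time $T$ with controls in a ball form a nowhere dense set.

Let $(u^n)$ be a sequence of such solutions. It is bounded in $\BB_{[0,T]}$, hence in $L^6((0,T)\times\TT)$. A subsequence converges in $L^2((0,T)\times\TT)$, hence in $L^4((0,T)\times\TT)$. Apply \eqref{id3} to $w=u^n-u^{n'}$, for which $f=-(mw)_x$ with $m=(u^n+u^{n'})/2$. After an integration by parts,
$$
\int_0^{\ell_j}x^3w_j(T,x)^2dx\leq C\|w\|_{L^2}^2+C\|m\|_{L^2(0,T;\HH^1)}\|w\|_{L^4}^2\longrightarrow0 .
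$$
Thus the restrictions of the final states to $(\ell_j/2,\ell_j)$ form a relatively compact subset of $L^2(\ell_j/2,\ell_j)$, which is nowhere dense. The restriction map is continuous and open, and the result follows.
\end{proof}

\begin{remark}
The time $T_*$ comes from a compactness argument and is not explicit. We do not prove that it can be taken arbitrarily small. The inputs of Theorem \ref{thm-stab} are open-loop controls, and the existence of a static boundary feedback with the same effect is not established here.
\end{remark}

\begin{remark}
Two questions remain when $g=0$. The first is whether large states can be reached exactly, since our backward construction uses $g$ to reverse the sign of the central damping. The second is whether null controllability holds for $\alpha\in\EE$. For these values, Theorem \ref{thm-stab} gives only its approximate version.
\end{remark}

\end{document}
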